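\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Entropy factorization for linear extensions]
{Sharp entropy factorization for linear extensions and the mixing time
of the Bubley--Dyer chain}
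\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that entropy on the set of linear extensions of any $n$-element
poset factorizes over adjacent pairs of positions, with weights $i(n-i)$.
The constant is optimal exactly when the poset is disconnected. For all
such posets, and so in particular on the symmetric group, this gives the
exact logarithmic Sobolev constant of the Bubley--Dyer chain. We deduce
that the worst-case mixing time of the chain is
$\frac1{12}n^3\log n+O(n^3)$, and that no other choice of frequencies for
the adjacent transpositions has a smaller leading term.
\end{abstract}

\maketitle

\section{Introduction}\label{s:1}

This paper determines the optimal entropy inequality for the Markov chain
which Bubley and Dyer introduced to sample linear extensions of a poset.
We show that: (1) for every poset with $n$ elements, entropy factorizes
over adjacent pairs of positions with weights $i(n-i)$; (2) the constant
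is optimal precisely for disconnected posets, where the logarithmic
Sobolev constant equals half the spectral gap; and (3) the worst-case
mixing time is $\frac1{12}n^3\log n+O(n^3)$, and changing the frequencies
of the transpositions cannot lower it by more than the error term.

Karzanov and Khachiyan \cite{KK} proved that adjacent transpositions with
uniform frequencies mix in polynomial time. Bubley and Dyer \cite{BD} chose
frequencies proportional to $i(n-i)$, and obtained the bound
$(\frac13+o(1))n^3\log n$ by path coupling. Their coupling gives the right
worst-case spectral gap, but (3) shows that the mixing bound is too large
by a factor of four. For uniform frequencies, Wilson \cite{Wi} proved an
upper bound with constant $4/\pi^2$ and, on the symmetric group, a lower
bound with constant $1/\pi^2$. Lacoin \cite{La} showed that the latter is
sharp. More recently, Leake, Lindberg and Oveis Gharan \cite{LLO} developed
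a spectral local-to-global theory which covers linear extensions. Wang
\cite{Wa} proved a sharp entropy factorization along promotion paths, and
with it the mixing time conjectured in \cite{AST} for the nonlocal
random-to-random chain. A one-dimensional inequality on each promotion path
then yields logarithmic Sobolev constants of the correct order $n^{-3}$ for
adjacent transpositions, but this route loses a factor of two. Exact
logarithmic Sobolev constants are known for few finite chains \cite{DSC}.
The Bubley--Dyer chain on $S_3$ is the walk on a hexagon, which was treated
by Chen and Sheu \cite{CS}, and we know of no earlier determination on
$S_n$ for $n\ge4$. Optimal entropy constants for mean-field shuffles were
found by Bristiel and Caputo \cite{BC}.

Let $P$ be a poset with $n$ elements. A linear extension is a word
$\sigma=\sigma_1\cdots\sigma_n$ listing the elements of $P$ in such a way
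that $\sigma_i<\sigma_j$ implies $i<j$. Write $\Omega(P)$ for the set of
linear extensions, $e(P)$ for its size, and $\nu$ for the uniform measure
on it. The involution $\tau_i$ of $\Omega(P)$ exchanges $\sigma_i$ and
$\sigma_{i+1}$ if they are incomparable, and otherwise does nothing. For a
function $F\ge0$, set $E_iF=\frac12(F+F\circ\tau_i)$ and
\[
\Ent F=\nu(F\log F)-\nu(F)\log\nu(F),\qquad
\Ent_iF=\Ent F-\Ent(E_iF).
\]
A probability vector $\bfw=(w_1,\dots,w_{n-1})$ defines a lazy Markov chain
$K_\bfw=\sum_iw_iE_i$. The Bubley--Dyer chain $K$ is the one with
\begin{equation}\label{e:lambda}
w_i=\lam\, i(n-i),\qquad \lam=\frac6{n^3-n}.
\end{equation}

A standard way to prove an entropy inequality on an interval is to remove
one end point at a time, as in the martingale method of Lu and Yau
\cite{LY}. The difficulty is to bound the entropy of the letter being
removed without loss. We do so by treating the two ends together. On the
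symmetric group, the first and last letters are dependent only because they
must be distinct, and their joint law is at most $n/(n-1)$ times the
product of its marginals. The FKG inequality shows that the same bound
holds for every poset. We prove that this pointwise bound alone implies a
sharp entropy inequality for the two letters. Applied to each interval of
positions, the inequality gives a linear recursion with positive
coefficients, which can be solved exactly.

The results are collected in the next theorem. Part (1) is Theorem
\ref{t:fact}, part (2) is contained in Theorem \ref{t:const}, and parts (3)
and (4) are Theorems \ref{t:upper} and \ref{t:lower}. (A poset is
disconnected if it is the union of two nonempty parts with no relations
between them. The logarithmic Sobolev constant of $K$ is the largest $a$
such that $a\Ent(f^2)\le\nu(f\,(f-Kf))$ for all $f$.)

\begin{theorem}\label{t:intro}
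Let $P$ be a poset with $n$ elements which is not totally ordered, and let
$\lam$ be as in \eqref{e:lambda}.
\begin{enumerate}
\item Every $F:\Omega(P)\to[0,\infty)$ satisfies
\[
\Ent F\le\sum_{i=1}^{n-1}i(n-i)\Ent_iF.
\]

\item The right side of (1) may be multiplied by a constant $C(P)<1$ if and
only if $P$ is connected. The logarithmic Sobolev constant of $K$ is at
least $\lam/2$, with equality if and only if $P$ is disconnected. In that
case the spectral gap is $\lam$.

\item Let $0<\eps\le1$. From any initial state, the density of the chain
$K$ is within $\eps$ of $1$ in $L^2(\nu)$ after
$\lceil\lam^{-1}\log(11\sqrt n/\eps)\rceil$ steps.

\item Suppose $P$ is disconnected, with parts of sizes $k\le n-k$. For
every $\bfw$ and every $t$, there is an initial state from which $t$ steps
of $K_\bfw$ leave a total variation distance of at least
$1-10^4e^{2\lam t}/k$ to $\nu$.
\end{enumerate}
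\end{theorem}

Beyond standard facts about entropy and logarithmic Sobolev inequalities,
the proofs quote two results: the FKG inequality in Lemma \ref{l:fkg}, and
Liggett's correlation inequality in Theorem \ref{t:lower}.

The method also gives bounds for uniform frequencies, though not the sharp
constant; see Remark \ref{r:uniform}. As a sampling algorithm the
Bubley--Dyer chain remains slower than the nonlocal chain of \cite{Wa}. The
recursion itself applies to other measures on permutations, as explained in
Remark \ref{r:general}.

\section{The first and last letters}\label{s:2}

This section proves the one nonlinear inequality on which the paper rests,
Corollary \ref{c:ends}. Section \ref{s:2.1} concerns an arbitrary pair of
random variables, and converts an upper bound on their joint density into
an entropy inequality. Section \ref{s:2.2} verifies the bound for the first
and last letters of a random linear extension. At both steps we record when
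there is room to spare, since this will distinguish connected from
disconnected posets.

\subsection{Hypercontractivity from a bound on the joint density}
\label{s:2.1}

Let $X$ and $Y$ be finite sets, and let $\pi$ be a probability measure on
$X\times Y$ whose marginals $\pi_X,\pi_Y$ have full support. In this
subsection, norms, variances and entropies are taken with respect to these
measures. Fix an integer $m\ge3$, put $M=m/(m-1)$, and assume that
\begin{equation}\label{e:bound}
r(x,y):=\frac{\pi(x,y)}{\pi_X(x)\pi_Y(y)}\le M
\qquad\text{for all }x,y.
\end{equation}
Then $s=m-(m-1)r$ is nonnegative. Like $r$, it has average $1$ in each
variable separately. We thus have two Markov operators
\[
Rf(y)=\sum_x\pi_X(x)r(x,y)f(x),\qquad
Sf(y)=\sum_x\pi_X(x)s(x,y)f(x),
\]
and both preserve means.

\begin{lemma}\label{l:hyper}
Assume \eqref{e:bound}.
\begin{enumerate}
\item For every $f\ge0$ on $X$, we have $\|Rf\|_m\le\|Sf\|_M\le\|f\|_M$.
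\item Suppose the bipartite graph on $X\sqcup Y$ with edges
$\{(x,y):r(x,y)<M\}$ is connected. Then there is $p\in(1,M)$ such that
$\|Rf\|_m\le\|f\|_p$ for every $f\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\pi_X(f)=1$. Put $u=Sf$. Then $\pi_Y(u)=1$ and
$Rf=(m-u)/(m-1)$, so $0\le u\le m$. On $[0,m]$ consider
\[
\psi(t)=(m-1)t^M-\Bigl(\frac{m-t}{m-1}\Bigr)^m .
\]
For $0<t<m$,
\[
\psi''(t)=M\left[t^{-\frac{m-2}{m-1}}
-\Bigl(\frac{m-t}{m-1}\Bigr)^{m-2}\right].
\]
The inequality of arithmetic and geometric means gives
$t\bigl(\frac{m-t}{m-1}\bigr)^{m-1}\le1$, so $\psi$ is convex. By Jensen's
inequality $\pi_Y(\psi(u))\ge\psi(1)=m-2$. Together with Bernoulli's
inequality, this gives
\[
\pi_Y\bigl((Rf)^m\bigr)\le1+(m-1)\bigl(\pi_Y(u^M)-1\bigr)
\le\pi_Y(u^M)^{m-1}.
\]
Taking $m$th roots proves the first inequality of (1). The second is
Jensen's inequality for $S$.

For (2), it suffices to find $p<M$ with $\|Sf\|_M\le\|f\|_p$. This is a
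case of a theorem of Ahlswede and G\'acs \cite{AG}, and we include the
argument. The functions $f\ge0$ with mean $1$ are uniformly bounded, and
$t^M$ is strongly convex on bounded intervals. Hence, for some $c>0$,
\[
\|f\|_M^M-\|Sf\|_M^M=\pi_Y\bigl(S(f^M)-(Sf)^M\bigr)
\ge c\,\pi_Y\bigl(S(f^2)-(Sf)^2\bigr).
\]
The nonnegative quadratic form on the right vanishes only if $f$ is
constant on the neighbors of each $y$, that is, only if $f$ is constant. So
the right side is at least $c'\Var f$ for some $c'>0$. On the other hand,
for $1\le p\le M$ we have $\pi_X(f^p)\ge1$, and therefore
\[
\frac{d}{dp}\log\|f\|_p=\frac{\Ent(f^p)}{p^2\,\pi_X(f^p)}
\le\Var(f^p)\le C\Var f ,
\]
with $C$ independent of $f$ and $p$. Thus
$\|f\|_M^M-\|f\|_p^M\le C'(M-p)\Var f$, and any $p$ sufficiently close to
$M$ will do.
\end{proof}

For a function $F$ on the support of $\pi$, let $F_X$ and $F_Y$ be its
conditional expectations given $x$ and given $y$. The passage from norms to
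entropies below is the usual duality (cf.~\cite{AG,CC}).

\begin{proposition}\label{p:pair}
Assume \eqref{e:bound}. Then
\begin{equation}\label{e:pair}
(m-1+\delta)\Ent F_X+(m-1)\Ent F_Y\le m\Ent F
\qquad\text{for all }F\ge0
\end{equation}
holds with $\delta=0$. Under the hypothesis of Lemma \ref{l:hyper}(2), it
holds with some $\delta>0$.
\end{proposition}

\begin{proof}
Take $p=M$ in the first case, and take $p$ from Lemma \ref{l:hyper}(2) in
the second. Normalize $F$ so that $\pi(F)=1$, and put $f=F_X^{1/p}$ and
$g=F_Y^{1/M}$. The exponents $m$ and $M$ are conjugate, so
\[
\pi(fg)=\pi_Y(g\,Rf)\le\|g\|_M\|Rf\|_m\le\|g\|_M\|f\|_p=1.
\]
By the variational inequality for entropy,
\[
\frac1p\Ent F_X+\frac1M\Ent F_Y=\pi\bigl(F\log(fg)\bigr)
\le\Ent F+\log\pi(fg)\le\Ent F .
\]
Multiplying by $m$ gives \eqref{e:pair} with $\delta=m/p-(m-1)$.
\end{proof}

\subsection{The joint law of the first and last letters}
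\label{s:2.2}

The order polytope $\caO(Q)$ of a poset $Q$ is the set of order-preserving
maps $z:Q\to[0,1]$. Its volume is $v(Q)=e(Q)/|Q|!$; see \cite{St}. For the
uniform measure on a finite distributive lattice, the FKG inequality
\cite{FKG} says that an increasing event $A$ and a decreasing event $B$
satisfy $\bbP(A\cap B)\le\bbP(A)\bbP(B)$. Apply this to the points of
$\caO(Q)$ with coordinates in $\frac1N\mathbb Z$, and let $N\to\infty$. We
obtain the same inequality for the uniform measure on $\caO(Q)$, whenever
$A$ and $B$ are polytopes.

The next lemma is an application of FKG in the manner of Shepp \cite{Sh}
and Fishburn \cite{Fis}, and we claim no novelty for it. Related
inequalities are surveyed in \cite{CP}.

\begin{lemma}\label{l:fkg}
Let $Q$ be a poset with $m\ge3$ elements. Let $x$ be minimal and $y$
maximal in $Q$, with $x\ne y$. Then
\[
e(Q)\,e(Q-x-y)\le\frac m{m-1}\,e(Q-x)\,e(Q-y),
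\]
and the inequality is strict if $x<y$.
\end{lemma}

\begin{proof}
Put $Q'=Q-x-y$, and let $z$ be uniform in $\caO(Q')$. For $0<s,t<1$ define
events
\begin{align*}
U_s&=\{z_u\ge s\text{ for all }u\in Q'\text{ with }u>x\},\\
V_t&=\{z_u\le t\text{ for all }u\in Q'\text{ with }u<y\}.
\end{align*}
Both have positive probability. The first is increasing and the second is
decreasing. Regarding $s$ and $t$ as the coordinates of $x$ and $y$, we find
\begin{gather*}
\frac{v(Q-y)}{v(Q')}=\int_0^1\bbP(U_s)\,ds,\qquad
\frac{v(Q-x)}{v(Q')}=\int_0^1\bbP(V_t)\,dt,\\
\frac{v(Q)}{v(Q')}=\iint_T\bbP(U_s\cap V_t)\,ds\,dt .
\end{gather*}
Here $T$ is the unit square if $x$ and $y$ are incomparable, and is its half
$\{s\le t\}$ if $x<y$. The FKG inequality now gives
$v(Q)v(Q')\le v(Q-x)v(Q-y)$, with strict inequality in the second case.
Multiply by $m!\,(m-2)!$.
\end{proof}

\begin{corollary}\label{c:ends}
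Let $Q$ be a poset with $m\ge3$ elements, and let $\pi$ be the joint law of
the first and last letters of a uniform linear extension of $Q$. Then
\eqref{e:pair} holds with $\delta=0$. If $Q$ is connected, it holds with
some $\delta>0$.
\end{corollary}

\begin{proof}
Here $X$ and $Y$ are the sets of minimal and maximal elements. We have
$r(x,y)=0$ if $x=y$, and otherwise
\[
r(x,y)=\frac{e(Q)\,e(Q-x-y)}{e(Q-x)\,e(Q-y)} .
\]
Lemma \ref{l:fkg} gives \eqref{e:bound}. It also shows that every pair
$x<y$ is an edge of the graph in Lemma \ref{l:hyper}(2).

Suppose $Q$ is connected, so that no element is both minimal and maximal.
For $u\in Q$, each minimal $x\le u$ is joined to each maximal $y\ge u$.
These vertices therefore lie in a single component of the graph, which we
assign to $u$. Comparable elements are assigned the same component. Hence
the graph is connected, and Proposition \ref{p:pair} gives both assertions.
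\end{proof}

\section{Factorization of entropy}\label{s:3}

Fix a poset $P$ with $n$ elements and a function $F\ge0$ on $\Omega(P)$. We
need a version of $\Ent_iF$ for longer intervals of positions.

\begin{definition}\label{d:D}
For $1\le a\le b\le n$, let $E_{a,b}$ be the conditional expectation, under
$\nu$, given the letters $\sigma_j$ with $j\notin[a,b]$. Set
\[
D_{a,b}=\Ent F-\Ent(E_{a,b}F).
\]
Thus $D_{a,a}=0$, $D_{i,i+1}=\Ent_iF$, and $D_{1,n}=\Ent F$. We also write
\[
\caD(F)=\sum_{i=1}^{n-1}i(n-i)\Ent_iF .
\]
\end{definition}

The following theorem is proved in Sections \ref{s:3.1} and \ref{s:3.2}.
Its optimality is the subject of Section \ref{s:3.3}.

\begin{theorem}\label{t:fact}
For all $1\le a\le b\le n$,
\[
D_{a,b}\le\sum_{i=a}^{b-1}(i-a+1)(b-i)\Ent_iF .
\]
In particular, $\Ent F\le\caD(F)$.
\end{theorem}

\subsection{A recursion for the entropies of the end letters}
\label{s:3.1}

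For $a<b$, put
\[
A_{a,b}=D_{a,b}-D_{a+1,b},\qquad B_{a,b}=D_{a,b}-D_{a,b-1}.
\]
These are the entropies carried by $\sigma_a$ and by $\sigma_b$ once the
letters outside $[a,b]$ are known.

\begin{lemma}\label{l:rec}
Suppose $m=b-a+1\ge3$. Then
\begin{align}
(m-2)A_{a,b}&\le(m-1)A_{a,b-1}+B_{a+1,b},\label{e:recA}\\
(m-2)B_{a,b}&\le(m-1)B_{a+1,b}+A_{a,b-1}.\label{e:recB}
\end{align}
If $P$ is connected and $[a,b]=[1,n]$, the coefficient $m-2$ in
\eqref{e:recA} may be replaced by $m-2+\delta$, where $\delta>0$ depends
only on $P$.
\end{lemma}

\begin{proof}
Fix the letters outside $[a,b]$, and let $Q$ be the poset induced on the
remaining $m$ elements. The letters before position $a$ form a lower set of
$P$, and those after position $b$ form an upper set. So the conditional law
of $\sigma_a\cdots\sigma_b$ is uniform on $\Omega(Q)$.

On $\Omega(Q)$ the function $E_{a+1,b-1}F$ depends only on the first and
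last letters. Its conditional expectations given the first letter and given
the last letter are $E_{a+1,b}F$ and $E_{a,b-1}F$, and its mean is
$E_{a,b}F$. Apply Corollary \ref{c:ends} to this function, and average over
the outside letters. With $C=D_{a,b}-D_{a+1,b-1}$, the result is
\begin{equation}\label{e:ABC}
(m-1+\delta)A_{a,b}+(m-1)B_{a,b}\le mC .
\end{equation}
Here $\delta=0$ in general, and we may take $\delta>0$ if $Q=P$ is
connected. The definitions give
\[
C=A_{a,b}+B_{a+1,b}=B_{a,b}+A_{a,b-1}.
\]
Using these identities to eliminate $C$ and $B_{a,b}$ from \eqref{e:ABC},
we obtain \eqref{e:recA} and its refinement. Taking $\delta=0$ and
eliminating $C$ and $A_{a,b}$ instead, we obtain \eqref{e:recB}.
\end{proof}

\subsection{Proof of Theorem \ref{t:fact}}
\label{s:3.2}

We claim that, for $a<b$,
\begin{equation}\label{e:AB}
A_{a,b}\le\sum_{i=a}^{b-1}(b-i)\Ent_iF,\qquad
B_{a,b}\le\sum_{i=a}^{b-1}(i-a+1)\Ent_iF .
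\end{equation}
The proof is by induction on $m=b-a+1$. If $m=2$, all four expressions equal
$\Ent_aF$. If $m\ge3$, substitute the inductive bounds in the right side of
\eqref{e:recA}. For $a\le i<b$, the coefficient of $\Ent_iF$ is
\[
(m-1)(b-1-i)+(i-a)=(m-2)(b-i),
\]
because $b-a=m-1$. In \eqref{e:recB} the coefficient is
\[
(m-1)(i-a)+(b-1-i)=(m-2)(i-a+1).
\]
This proves \eqref{e:AB}. Finally $D_{a,b}=\sum_{c=a}^{b-1}A_{c,b}$, and the
term $(b-i)\Ent_iF$ occurs in the bound for $A_{c,b}$ for exactly $i-a+1$
values of $c$. \qed

\begin{remark}\label{r:general}
The poset entered only through \eqref{e:bound}. Let $\nu$ be any probability
measure on permutations, and interpret $E_i$ as $E_{i,i+1}$. Suppose that,
for each interval of length $m\ge3$ and each choice of the outside letters,
the conditional law of the two end letters satisfies \eqref{e:bound}. Then
Theorem \ref{t:fact} holds for $\nu$, with the same proof.
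\end{remark}

\subsection{The best constants}
\label{s:3.3}

Assume from now on that $P$ is not totally ordered. Write $K=1+\lam\caL$,
where $\caL=\sum_ii(n-i)(E_i-1)$. The Dirichlet form of $\caL$ is
\[
\caE(f,g)=-\nu(f\,\caL g)=\frac14\sum_{i=1}^{n-1}i(n-i)\,
\nu\bigl((f\circ\tau_i-f)(g\circ\tau_i-g)\bigr).
\]

\begin{definition}\label{d:const}
Let $\kappa$, $\alpha$, $\alpha_0$ and $\gamma$ be the largest constants
such that
\begin{align*}
\kappa\Ent F&\le\caD(F), & \alpha\Ent(f^2)&\le\caE(f,f),\\
\alpha_0\Ent F&\le\caE(F,\log F), & \gamma\Var f&\le\caE(f,f)
\end{align*}
for all $F>0$ and all real $f$. The logarithmic Sobolev constant, the
modified logarithmic Sobolev constant and the spectral gap of $K$ are then
$\lam\alpha$, $\lam\alpha_0$ and $\lam\gamma$.
\end{definition}

For the uniform measure on two points, $\Ent(f^2)\le2\Var f$ by \cite{Gr}.
Applying this on the orbits of each $\tau_i$ gives
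\begin{equation}\label{e:twopoint}
\caD(f^2)\le2\,\caE(f,f).
\end{equation}
Every reversible chain satisfies $4\alpha\le\alpha_0\le2\gamma$; see
\cite{DSC,BT}. With Theorem \ref{t:fact}, we conclude that
\begin{equation}\label{e:chain}
1\le\kappa\le2\alpha\le\alpha_0/2\le\gamma .
\end{equation}
The equality case has the same form as the one conjectured in \cite{AST}
for the spectral gap of the random-to-random chain.

\begin{theorem}\label{t:const}
If $P$ is disconnected, then $\kappa=2\alpha=\alpha_0/2=\gamma=1$. If $P$ is
connected, all four numbers are larger than $1$.
\end{theorem}

\begin{proof}
Suppose $P=P_1\sqcup P_2$ is disconnected. Put
\begin{equation}\label{e:Phi}
\varphi(j)=j-\frac{n+1}2,\qquad
\Phi(\sigma)=\sum_{j\,:\,\sigma_j\in P_1}\varphi(j),
\end{equation}
and let $\eta_j$ be the indicator of $\sigma_j\in P_1$. Letters from
different parts are incomparable, so
$\Phi\circ\tau_i-\Phi=\eta_i-\eta_{i+1}$. Hence
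\[
\caL\Phi=\frac12\sum_{j=1}^n\bigl(j(n-j)-(j-1)(n-j+1)\bigr)\eta_j=-\Phi .
\]
As $\Phi$ is not constant, $\gamma\le1$. Equality therefore holds throughout
\eqref{e:chain}.

Suppose instead that $P$ is connected. Then $n\ge3$. The last assertion of
Lemma \ref{l:rec} and the computation in Section \ref{s:3.2} give
\[
A_{1,n}\le(1-\theta)\sum_{i=1}^{n-1}(n-i)\Ent_iF,
\qquad\theta=\frac{\delta}{n-2+\delta}>0 .
\]
Add the bound of Theorem \ref{t:fact} for $D_{2,n}$ to obtain
\[
\Ent F\le\sum_{i=1}^{n-1}(i-\theta)(n-i)\Ent_iF\le(1-\theta/n)\,\caD(F).
\]
So $\kappa>1$, and \eqref{e:chain} finishes the proof.
\end{proof}

\begin{example}\label{ex:hahn}
An antichain gives the interchange process on a segment with rates
proportional to $i(n-i)$. A disjoint union of two or more chains gives the
corresponding exclusion process, with any number of species and any
densities. Theorem \ref{t:const} determines the constants in all these
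cases. When $P$ is a chain together with one isolated point, it gives the
sharp inequality
\[
\Ent(f^2)\le\frac1n\sum_{i=1}^{n-1}i(n-i)\bigl(f(i+1)-f(i)\bigr)^2
\]
for the uniform measure on $\{1,\dots,n\}$. The limit as $n\to\infty$ is the
Legendre case of the inequality of Mueller and Weissler \cite{MW}.
\end{example}

\section{Mixing times}\label{s:4}

We now show that the constant of Theorem \ref{t:fact} also governs the
mixing time. The upper bound uses the methods of Gross \cite{Gr} and
Davies--Simon \cite{DS}. The lower bound uses a linear statistic, as in
\cite{Wi,La}. They are combined in Corollary \ref{c:minimax}.

\subsection{Distances to equilibrium}

\begin{definition}\label{d:mix}
Let $h_\sigma$ be the density of the point mass at $\sigma$ with respect to
$\nu$. For the chain $K_\bfw$ and for $q=1,2,\infty$, put
\[
d_q(t)=\max_\sigma\|K_\bfw^th_\sigma-1\|_q,\qquad d_\TV(t)=\tfrac12d_1(t).
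\]
The mixing times $t_\TV(\eps)$, $t_2(\eps)$ and $t_\infty(\eps)$ are the
first times at which the respective distances are at most $\eps$.
\end{definition}

These distances do not increase with $t$. Since $K_\bfw$ is self-adjoint,
the Cauchy--Schwarz inequality gives the standard relations
\begin{equation}\label{e:dist}
2d_\TV(t)\le d_2(t),\qquad d_\infty(2t)=d_2(t)^2 .
\end{equation}

\subsection{The upper bound}

The logarithmic Sobolev inequality alone would leave an error of order
$n^3\log\log n$. To remove it, we use Theorem \ref{t:fact} on short
intervals.

\begin{lemma}\label{l:defect}
For $0<\theta\le1$ and $F\ge0$,
\[
\Ent F\le\theta\,\caD(F)+n\log(3/\theta)\,\nu(F).
\]
\end{lemma}

\begin{proof}
Assume $\nu(F)=1$, and put $\ell=\lceil2/\theta\rceil\le3/\theta$. Cut
$[1,n]$ into at most $\ell$ intervals $[a_j,b_j]$, each of length at most
$\lceil n/\ell\rceil$. Let $Q_j$ be the set of letters in the $j$th
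interval, and let $\bar F$ be the conditional expectation of $F$ given all
the sets $Q_j$.

Fix a possible value of these sets. A linear extension of $P$ is determined
by its restrictions to the $Q_j$, together with the index $j$ of the set
containing each successive letter. So $e(P)\le\ell^n\prod_je(Q_j)$. The
probability $\prod_je(Q_j)/e(P)$ of the chosen value is therefore at least
$\ell^{-n}$. It follows that $\bar F\le\ell^n$, and hence
$\Ent\bar F\le n\log\ell$.

Given the sets $Q_j$, the measure $\nu$ is the product of the uniform
measures on the $\Omega(Q_j)$. The tensorization of entropy for product
measures gives
\[
\Ent F-\Ent\bar F\le\sum_jD_{a_j,b_j}.
\]
Intervals of length one contribute nothing. If $[a,b]$ is one of the
intervals and has length $m\ge2$, then $n>\ell$, and so
$m\le2n/\ell\le\theta n$. The function $uv/(u+v)$ increases in each positive
variable. Thus, for $a\le i<b$,
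\[
\frac{(i-a+1)(b-i)}m\le\frac{i(n-i)}n .
\]
Theorem \ref{t:fact} now shows that $\sum_jD_{a_j,b_j}\le\theta\,\caD(F)$.
\end{proof}

\begin{theorem}\label{t:upper}
For every $P$ and $0<\eps\le1$, the Bubley--Dyer chain satisfies
\[
t_2(\eps)\le\bigl\lceil\lam^{-1}\log(11\sqrt n/\eps)\bigr\rceil .
\]
\end{theorem}

\begin{proof}
Put $H_s=e^{s\caL}$. Let $f>0$, let $u=H_sf$, and let $q=q(s)>1$ be smooth.
Differentiation gives
\[
\frac d{ds}\log\|u\|_q=\frac1{\nu(u^q)}
\left(\frac{q'}{q^2}\Ent(u^q)-\caE(u^{q-1},u)\right).
\]
For $x,y>0$, the Cauchy--Schwarz inequality applied to
$\int_y^xt^{q/2-1}dt$ shows that
\[
(x^{q-1}-y^{q-1})(x-y)\ge\frac{4(q-1)}{q^2}\,(x^{q/2}-y^{q/2})^2 .
\]
Combining this with \eqref{e:twopoint}, we get
\begin{equation}\label{e:gross}
\frac d{ds}\log\|u\|_q\le
\frac{q'\Ent(u^q)-2(q-1)\,\caD(u^q)}{q^2\,\nu(u^q)} .
\end{equation}

We use \eqref{e:gross} twice. First let $p>1$ and $q=1+(p-1)e^{2s}$. By
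Theorem \ref{t:fact} the right side is nonpositive. Therefore
\begin{equation}\label{e:hc}
\|H_sf\|_{1+(p-1)e^{2s}}\le\|f\|_p .
\end{equation}
Next let $q=2/(1-s)$ for $0\le s<1$. Then $q'/q^2=\frac12$ and
$2(q-1)/q^2=\frac12(1-s^2)$. Lemma \ref{l:defect} with $\theta=1-s^2$ gives
\[
\log\frac{\|H_1f\|_\infty}{\|f\|_2}
\le\frac n2\int_0^1\log\frac3{1-s^2}\,ds
=\frac n2\Bigl(2+\log\frac34\Bigr)<n .
\]
Since $H_s$ preserves positivity, both estimates extend to all real $f$. By
duality, $H_1$ has norm at most $e^n$ from $L^1$ to $L^2$.

Let $h$ be a probability density, and take $p=1+1/(2n)$. H\"older's
inequality gives
\[
\|H_1h\|_p\le\|H_1h\|_1^{2/p-1}\,\|H_1h\|_2^{2-2/p}\le e .
\]
By \eqref{e:hc}, $\|H_{s_0}h\|_2\le e$ for $s_0=1+\frac12\log(2n)$. As
$\gamma\ge1$, it follows that
\[
\|H_sh-1\|_2\le e^{1+s_0-s}\le11\sqrt n\,e^{-s}\qquad(s\ge s_0).
\]

Finally, $K$ is a convex combination of orthogonal projections, so its
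eigenvalues $\beta$ lie in $[0,1]$. They satisfy
$\beta^t\le e^{-t(1-\beta)}$. Hence $\|K^th-1\|_2\le\|H_{\lam t}h-1\|_2$.
The theorem follows, because $\log(11\sqrt n/\eps)\ge s_0$.
\end{proof}

\subsection{The lower bound for arbitrary frequencies}

The Rayleigh quotient of the function $\varphi$ in \eqref{e:Phi} does not
depend on $\bfw$. This is the reason that parabolic weights maximize the
spectral gap of a path with given total weight, a result of Fiedler
\cite{Fie}. The same observation bounds the mixing time.

\begin{theorem}\label{t:lower}
Suppose $P=P_1\sqcup P_2$ is disconnected, and $k=|P_1|\le n/2$. For every
probability vector $\bfw$ and every $t\ge0$, the chain $K_\bfw$ satisfies
\[
d_\TV(t)\ge1-10^4\,e^{2\lam t}/k .
\]
\end{theorem}

\begin{proof}
We begin with the continuous-time chain $e^{s(K_\bfw-1)}$. The positions
occupied by $P_1$ perform a symmetric exclusion process, with rate $w_i/2$
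on the edge $\{i,i+1\}$. Let $G$ be the generator of a single particle. With
respect to counting measure on $\{1,\dots,n\}$,
\[
-\langle\varphi,G\varphi\rangle=\sum_i\frac{w_i}2=\frac12,\qquad
\langle\varphi,\varphi\rangle=\frac{n^3-n}{12}.
\]
The ratio is $\lam$. Put $g=e^{sG}\varphi$. The spectral theorem and
Jensen's inequality give
$\langle\varphi,g\rangle\ge e^{-\lam s}\langle\varphi,\varphi\rangle$. Since
$|\varphi|\le(n-1)/2$, we obtain
\[
\sum_j|g(j)|\ge e^{-\lam s}n^2/6,\qquad\text{while}\qquad\sum_jg(j)=0 .
\]
The sum of the $l$ largest values of $g$ is a concave function of $l$. It
vanishes at $l=0$ and $l=n$, and its maximum is $\frac12\sum_j|g(j)|$. As
$k\le n/2$, there is therefore a set $J$ of $k$ positions with
\[
\mu:=\sum_{j\in J}g(j)\ge\frac k{2n}\sum_j|g(j)|
\ge\frac{kn}{12}\,e^{-\lam s}.
\]
Start the chain at a linear extension in which $P_1$ occupies $J$. The
statistic $\Phi$ of \eqref{e:Phi} then has mean $\mu$ at time $s$, and it
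has mean zero under $\nu$.

In a symmetric exclusion process with a deterministic initial state, the
occupation variables $\eta_j$ of distinct sites have nonpositive covariance
at every time \cite[Proposition VIII.1.7]{Li}. The same holds under $\nu$,
where the occupied set is a uniform $k$-subset. Now $\Phi$ differs by a
constant from $\sum_jj\eta_j$. So under either law its variance is at most
$\sum_jj^2\Var\eta_j\le n^2k$. Apply Chebyshev's inequality to the event
$\{\Phi>\mu/2\}$ under both laws. The total variation distance at time $s$
is at least
\[
1-8n^2k/\mu^2\ge1-1152\,e^{2\lam s}/k .
\]

To return to discrete time, take $s=t+1/\lam$, and let $N$ be a Poisson
variable with mean $s$. The distance just estimated is at most
$d_\TV(t)+\bbP(N<t)$. Chebyshev's inequality and $\lam\le1/k$ give
\[
\bbP(N<t)\le\lam^2s=\lam(1+\lam t)\le e^{2\lam t}/k .
\]
Since $1152e^2+1<10^4$, the proof is complete.
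\end{proof}

\begin{corollary}\label{c:minimax}
Fix $0<\eps<1$, and let $P$ range over posets with $n$ elements. Then
\[
\min_\bfw\,\max_P\;t_\TV(\eps)=\tfrac1{12}n^3\log n+O(n^3).
\]
The same formula holds for $t_2(\eps)$, and it holds for $t_\infty(\eps)$
with $\frac16$ in place of $\frac1{12}$. In each case the Bubley--Dyer chain
attains the minimum up to the error term.

Moreover, fix $c>0$. The three formulas give the mixing times of the
Bubley--Dyer chain on every disconnected poset whose two parts each have at
least $cn$ elements. On such posets the chain therefore has cutoff, with a
window of order at most $n^3$.
\end{corollary}

\begin{proof}
We have $1/(2\lam)=(n^3-n)/12$. The upper bounds follow from Theorem
\ref{t:upper} and \eqref{e:dist}. The lower bounds follow from Theorem
\ref{t:lower} with $k\ge cn$ and \eqref{e:dist}. For the first assertion,
apply them to an antichain with $k=\lfloor n/2\rfloor$.
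\end{proof}

In view of \cite{La}, parabolic frequencies thus shuffle a deck faster than
uniform ones, by a factor tending to $12/\pi^2$.

\begin{remark}\label{r:uniform}
Suppose $w_i\ge\lam'\,i(n-i)$ for all $i$, with $\lam'>0$. The Dirichlet
form of $(K_\bfw-1)/\lam'$ dominates that of $\caL$ term by term. The proof
of Theorem \ref{t:upper} therefore applies to $K_\bfw$, with $\lam'$ in
place of $\lam$. For uniform frequencies we may take $\lam'=4/n^3$. This
gives $t_2(\eps)\le\frac18n^3\log n+O(n^3)$ for the Karzanov--Khachiyan
chain on every poset. We do not claim that the constant $\frac18$ is sharp.
\end{remark}

\end{document}
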